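\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sec}{Sec}
\begin{document}

\begin{center}
\large\bf Singular Fano hypersurfaces of index two:\\
a codimension estimate of optimal order
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We consider hypersurfaces of degree $M$ in $\PP^{M+1}$. We prove that outside a closed subset of the parameter space $\cF$, of codimension at least $\varepsilon\dim\cF$, they are factorial and terminal, and all their structures of a rationally connected fibre space are pencils of hyperplane sections. Here $M\geqslant 16$ and $\varepsilon>0$ is an absolute constant. The estimate grows as $4^M/\sqrt M$, whereas the known one is quadratic in $M$. It is optimal up to the value of $\varepsilon$.

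Bibliography: 19 titles.
\end{quote}

\noindent 14E05, 14E07, 14J45

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\mathbb C$. Let $\cF$ be the projective space of hypersurfaces of degree $M$ in $\PP=\PP^{M+1}$, so that $\dim\cF=\binom{2M+1}{M}-1$. A factorial terminal hypersurface $V\in\cF$ is a Fano variety with $K_V=-2H$, where $H$ is the hyperplane class. Projection from a linear subspace $P\subset\PP$ of codimension 2 gives a map $\pi_P\colon V\dashrightarrow\PP^1$, the fibres of which are hyperplane sections.

By a {\it uniruled fibre space} we mean a surjective morphism $\lambda\colon Y\to S$ of normal projective varieties, $0<\dim S<\dim Y$, with an irreducible uniruled general fibre. Rationally connected fibre spaces, and in particular Mori fibre spaces, over a base of positive dimension are of this type.

{\bf Theorem 1.} {\it Let $M\geqslant 130$. There is a Zariski open set $\cU\subset\cF$ with the following properties.

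{\rm (i)} Every $V\in\cU$ is irreducible, reduced, factorial and terminal.

{\rm (ii)} The complement of $\cU$ satisfies
$$
\codim((\cF\setminus\cU)\subset\cF)\geqslant\frac1{128}\binom{2M-240}{M-120}-2M .
$$

{\rm (iii)} If $V\in\cU$ and $\chi\colon V\dashrightarrow Y$ is a birational map to a uniruled fibre space $\lambda\colon Y\to S$, then $\lambda\circ\chi=\beta\circ\pi_P$ for a subspace $P$ of codimension 2 and an isomorphism $\beta\colon\PP^1\to S$.}

Pukhlikov \cite[Theorem 1]{P17} proved this for $M\geqslant16$ and rationally connected fibre spaces, with the estimate $\frac12(M-11)(M-10)-10$ in (ii). Our estimate is stronger for all $M\geqslant132$. For $M=150$, for instance, it replaces 9720 by more than $9\cdot10^{14}$. Let $\gamma(M)$ be the best possible estimate, that is, the largest codimension of the complement of an open set that satisfies (i), and (iii) for rationally connected fibre spaces. Theorem 1 determines its order of growth.

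{\bf Corollary 1.} {\it For all $M\geqslant16$,}
$$
2^{-249}\dim\cF\leqslant\gamma(M)\leqslant\tfrac18\dim\cF .
$$

{\bf Corollary 2.} {\it Every $V\in\cU$ is non-rational, is not birational to a conic bundle, and satisfies $\mathop{\rm Bir}V=\mathop{\rm Aut}V$.}

Members of $\cU$ can be very singular. For large $M$, a dimension count shows that $\cU$ contains a general hypersurface with a point of multiplicity $M-250$. We do not determine $\gamma(M)$ exactly, and for $M\leqslant131$ we do not improve the estimate of \cite{P17}.\vspace{0.2cm}

{\bf 0.2. Tame hypersurfaces.} Except in the proof of Corollary 1, we assume that $M\geqslant130$ and set
$$
m=M-120,\qquad \Phi=\frac1{64}\binom{2m-1}{m}=\frac1{128}\binom{2m}{m}.
$$
The symbol $\cP_d$ denotes the space of forms of degree $d$ on the projective space under consideration. For an ideal sheaf $\mathfrak a$ on $\PP^N$, let $h(\mathfrak a,d)$ be the codimension of $H^0(\mathfrak a(d))$ in $\cP_d$. Multiplication by a general linear form shows that it is non-decreasing in $d$. For $f\in\cP_M$, let $J_f$ be the ideal sheaf generated by the partial derivatives of $f$, and $\overline{J_f}$ its integral closure.

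{\bf Definition 1.} Let $N\in\{M-1,M,M+1\}$, and let $\cZ_N\subset\cP_M$ be the Zariski closure of the set of forms $f$ on $\PP^N$ with $h(\overline{J_f},M)\geqslant\Phi$. The hypersurface $\{f=0\}$ is {\it tame} if $f\notin\cZ_N$.

Note that $\cZ_N$ is a $GL_{N+1}$-invariant cone containing 0. Define $\cU$ as the set of $V\in\cF$ such that $V$ and all its sections by linear subspaces of codimension 1 and 2 are tame. Theorem 1 splits into two statements.

{\bf Theorem 2.} {\it The set $\cU$ is open and has the properties {\rm (i)} and {\rm (ii)}.}

{\bf Theorem 3.} {\it The set $\cU$ has the property {\rm (iii)}.}\vspace{0.2cm}

{\bf 0.3. The main inequality.} Let $X$ be a normal Gorenstein variety. By a {\it valuation} we mean $v=\mathop{\rm ord}_E$, where $E$ is a prime divisor on a resolution of $X$. Its log discrepancy is $A(v)=a(E,X)+1$. For a form $g$ we set $v(g)=v(g/x^{\deg g})$, where $x$ is a general linear form. For an ideal sheaf or a space of forms we take the minimum.

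A {\it $\QQ$-ideal} is a formal sum $\Theta=\sum c_i\mathfrak a_i$ of non-zero ideal sheaves with rational $c_i\geqslant0$, and $v(\Theta)=\sum c_iv(\mathfrak a_i)$. In such sums a linear system stands for its base ideal. The pair $(X,\Theta)$ is {\it canonical} if $v(\Theta)\leqslant A(v)-1$ for all exceptional $v$. It is {\it log canonical in codimension $r$} if $v(\Theta)\leqslant A(v)$ whenever the centre of $v$ has codimension at most $r$ in $X$.

Most of the paper is devoted to the following fact.

{\bf Theorem 4.} {\it Let $r\in\{1,2\}$, let $X\subset\PP^{M+r-1}$ be a tame hypersurface, and let $\Sigma\subset|rnH|$, $n\geqslant1$, be a linear system, possibly a single divisor. If $(X,\frac5{4n}\Sigma)$ is log canonical in codimension $r$, then every valuation satisfies}
$$
v(\Sigma)\leqslant\frac{99}{100}\,nA(v).
$$

With $r=2$ it excludes maximal singularities on $V$. With $r=1$ it gives the next statement, which controls the pencils of hyperplane sections.

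{\bf Theorem 5.} {\it If a hypersurface $F\subset\PP^M$ of degree $M$ and all its hyperplane sections are tame, then $(F,\frac1n\Delta)$ is canonical for every $n\geqslant1$ and every $\Delta\in|nH|$.}\vspace{0.2cm}

{\bf 0.4. The structure of the paper.} In \S1 we prove Theorem 2 and attach a sequence of weights to every valuation. In \S2 we introduce {\it large} linear systems $L$ of degree $M-1$. We show that the equation of $X$ is a combination of forms of lower degree lying in a multiplier ideal built from $\Sigma$ and $L$. In \S3 we deduce from this, using tameness, that a slightly bigger multiplier ideal again defines a large system. Applying this to a large system with maximal $v(L)$ gives Theorem 4. In \S4 we prove Theorems 5 and 3 and the corollaries.\vspace{0.2cm}

{\bf 0.5. Historical remarks.} For general smooth hypersurfaces of index two, the rationally connected structures were described by Pukhlikov in \cite{P16}. His paper \cite{P17} allows quadratic singularities and is the closest predecessor of ours. For hypersurfaces of index one, quadratic estimates for the codimension of the non-superrigid locus were obtained in \cite{EP,P23}. All these papers use hypertangent divisors, which require regularity conditions at every point. Superrigidity of classes of singular hypersurfaces of index one, without such conditions, was proved by de Fernex \cite{dF} and by Liu and Zhuang \cite{LZ}.

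Several of our tools are borrowed. Applying Nadel vanishing to a multiple of the mobile system is the idea of Zhuang \cite{Z}. The use of vanishing theorems to study defining equations goes back to \cite{BEL}. Proposition 1.1 is a form of Teissier's idealistic Bertini theorem \cite{T}. The sum of our weights is the Mather log discrepancy, see \cite{dFD}. Bounding thresholds by degeneration to monomials follows \cite{dFEM}. Subsection 4.2 adapts the secant construction of \cite[Section 3]{P16}, and the treatment of pencils in Subsection 4.3 is that of \cite[Section 1]{P17}. The new steps are Propositions 2.2, 3.1 and 3.2.

\section{Tame hypersurfaces}

In this section we prove Theorem 2. The codimension is estimated in Subsection 1.1. In Subsections 1.2 and 1.3 we bound the order of vanishing of a space of forms of small codimension. In Subsection 1.4 we apply this bound to the Jacobian ideal.\vspace{0.2cm}

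{\bf 1.1. The codimension.}

{\bf Proposition 1.1.} {\it $\codim(\cZ_N\subset\cP_M)\geqslant\Phi$.}

{\bf Proof.} Let ${\cal B}$ be a smooth dense open subset of a component of $\cZ_N$. We may assume that $0\notin{\cal B}$. Let $\Psi$ be the universal form on $\PP^N\times{\cal B}$, and $J$ the ideal sheaf generated by its derivatives along $\PP^N$. By Euler's formula $J$ contains $\Psi$.

Take a log resolution $\sigma\colon W\to\PP^N\times{\cal B}$ with $J\cO_W=\cO_W(-\sum e_iE_i)$. After shrinking ${\cal B}$, the varieties $W$ and $E_i$ are smooth over ${\cal B}$ and $\sigma$ is birational on every fibre. Then for $f\in{\cal B}$ the ideal $\overline{J_f}$ is the direct image of $\cO_{W_f}(-\sum e_iE_i)$.

Near a point of $E_i$, a local vector field $\xi$ on ${\cal B}$ lifts to a vector field $\tilde\xi$ tangent to $E_i$. In affine coordinates $z_j$ on $\PP^N$ we have
$$
\sigma^*(\xi\Psi)=\tilde\xi(\sigma^*\Psi)-\sum_j\tilde\xi(\sigma^*z_j)\,\sigma^*\frac{\partial\Psi}{\partial z_j}.
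$$
Every term on the right vanishes to order at least $e_i$ along $E_i$. Restricting to the fibre over $f$, we get $T_f{\cal B}\subset H^0(\overline{J_f}(M))$. Since ${\cal B}$ contains a form with $h(\overline{J_f},M)\geqslant\Phi$, the claim follows. Q.E.D.

The pairs $(V,\Pi)$, where $\Pi\subset\PP$ is a subspace of a fixed codimension at most 2 and $V\cap\Pi$ is not tame, form a closed set. Its fibres over the Grassmannian have codimension at least $\Phi$ in $\cF$, and the Grassmannian has dimension at most $2M$. Hence $\cU$ is open and satisfies (ii).\vspace{0.2cm}

{\bf 1.2. Sets of monomials.} We use the standard fourth moment method.

{\bf Lemma 1.1.} {\it Let $1\leqslant k\leqslant d$, and let ${\cal A}$ be a set consisting of more than $\frac{31}{32}$ of the monomials of degree $d$ in $z_1,\dots,z_k$. Then for some $q\geqslant1$ the monomial $(z_1\cdots z_k)^{qd/k}$ is a product of $q$ elements of ${\cal A}$, not necessarily distinct.}

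{\bf Proof.} Otherwise $(d/k,\dots,d/k)$ is not in the convex hull of the exponents of ${\cal A}$. So there is $w\in{\mathbb R}^k$ with $\sum w_i=0$ and $w\cdot u>0$ for all $z^u\in{\cal A}$. Let $z^u$ be a uniformly random monomial of degree $d$, and set $\zeta=w\cdot u$. Then ${\bf E}\zeta=0$, and the probability $p$ that $\zeta<0$ is less than $1/32$.

Taking the coefficient of $x^d$ in $x^j(1-x)^{-k-j}$ gives, for $j=\sum j_i$,
$$
{\bf E}\prod_i\binom{u_i}{j_i}=\rho_j:=\frac{d(d-1)\cdots(d-j+1)}{k(k+1)\cdots(k+j-1)}.
$$
With $s_j=\sum w_i^j$ and $s_1=0$, this yields ${\bf E}\zeta^2=(\rho_1+\rho_2)s_2$ and
$$
{\bf E}\zeta^4=(\rho_1+7\rho_2+12\rho_3+6\rho_4)s_4+3(\rho_2+2\rho_3+\rho_4)s_2^2 .
$$
We have $s_4\leqslant s_2^2$, $\rho_3\leqslant\rho_1\rho_2$ and $\rho_4\leqslant\rho_2^2$. As $d\geqslant k$, we also have $\rho_1,\rho_2\leqslant\rho_1^2$. Therefore ${\bf E}\zeta^4\leqslant11({\bf E}\zeta^2)^2$. By H\"older's inequality,
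$$
{\bf E}\zeta^2\leqslant({\bf E}|\zeta|)^{2/3}({\bf E}\zeta^4)^{1/3},\qquad
{\bf E}|\zeta|=2\,{\bf E}\max(-\zeta,0)\leqslant2p^{3/4}({\bf E}\zeta^4)^{1/4}.
$$
Thus $p\geqslant2^{-4/3}/11>1/32$, a contradiction. Q.E.D.\vspace{0.2cm}

{\bf 1.3. The weights of a valuation.} Let $X=\{f=0\}\subset\PP^N$ be a normal hypersurface, $\pi\colon\wX\to X$ a resolution, $E\subset\wX$ a prime divisor with a local equation $\tau$, and $v=\mathop{\rm ord}_E$. Over the discrete valuation ring $\cO_{\wX,E}$, the natural map
$$
\pi^*\Omega_{\PP^N}\to\Omega_{\wX}(\log E)
$$
has rank $N-1$. In suitable bases $\omega_0,\dots,\omega_{N-1}$ and $\eta_1,\dots,\eta_{N-1}$ it takes the form
\begin{equation}\label{smith}
\omega_0\mapsto0,\qquad\omega_i\mapsto\tau^{a_i}\eta_i,\qquad a_1\geqslant\dots\geqslant a_{N-1}\geqslant0 .
\end{equation}
We call the integers $a_i=a_i(v)$ the {\it weights} of $v$. Let $b_k(v)$ be the sum of the $k$ smallest weights. If $z_1,\dots,z_N$ are coordinates on an affine chart meeting the centre of $v$, then $b_k(v)$ is the least order of a form $dz_{i_1}\wedge\dots\wedge dz_{i_k}$ in $\Omega^k_{\wX}(\log E)$. We need three properties.

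(W1) {\it $b_{N-1}(v)=A(v)+v(J_f)$.} Indeed, on $X$ the wedge product of all the $dz_j$ with $j\neq i$ equals $\pm\partial f/\partial z_i$ times a generator of the canonical sheaf.

(W2) {\it The number of non-zero weights is the codimension of $\pi(E)$ in $X$.} Indeed, modulo $\tau$ the map (\ref{smith}) has the rank of the differential of $\pi|_E$.

(W3) {\it For a general linear subspace $\Lambda$, every component of $E\cap\wX_\Lambda$, where $\wX_\Lambda=\pi^{-1}(\Lambda)$, has the same non-zero weights over $X\cap\Lambda\subset\Lambda$ as $E$.} Indeed, on an open set meeting $E$, the cokernel of $T_{\wX}(-\log E)\to\pi^*T_{\PP^N}$ is $\cO\oplus\bigoplus\cO/(\tau^{a_i})$. By Bertini's theorem every component of $E\cap\wX_\Lambda$ meets this set, and at its general point both sheaves surject onto the normal bundle of $\Lambda$. The kernels are the corresponding sheaves for $\wX_\Lambda\to\Lambda$. So the new cokernel is the restriction of the old one.

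{\bf Lemma 1.2.} {\it Let $1\leqslant k\leqslant N-1$ and $k\leqslant d\leqslant e$. If a subspace $U\subset\cP_e$ has codimension less than $\frac1{32}\binom{d+k-1}{d}$, then $v(U)\leqslant\frac dk\,b_k(v)$.}

{\bf Proof.} Number the affine coordinates so that $dz=dz_1\wedge\dots\wedge dz_k$ has order $b_k(v)$. Identify $\cP_e$ with the polynomials of degree at most $e$, and intersect $U$ with the space of homogeneous polynomials of degree $d$ in $z_1,\dots,z_k$. Lemma 1.1 applies to the leading monomials of this intersection, for any monomial order. It gives a product $g(z_1,\dots,z_k)$ of $q$ elements of $U$ with leading monomial $(z_1\cdots z_k)^{qd/k}$.

Degenerate $g$ to this monomial. By semicontinuity \cite{DK}, the log canonical threshold of $g$ at the origin is at least $k/(qd)$. As $g$ is homogeneous, the same holds on all of ${\mathbb A}^k$. So in suitable local coordinates $y_i$ on a log resolution of $({\mathbb A}^k,g)$ we have, up to units,
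$$
g=\prod y_i^{\alpha_i},\qquad dz=\prod y_i^{\beta_i}\cdot\bigwedge\frac{dy_i}{y_i},\qquad\beta_i\geqslant\frac{k}{qd}\,\alpha_i .
$$
The rational map from $\wX$ to this resolution is dominant, since $dz\neq0$ on $X$. It is regular at the general point of $E$ by properness. The forms $dy_i/y_i$ pull back to $\Omega_{\wX}(\log E)$. Hence $b_k(v)\geqslant\frac k{qd}v(g)\geqslant\frac kd\,v(U)$. Q.E.D.\vspace{0.2cm}

{\bf 1.4. Singularities of tame hypersurfaces.} The next statement completes the proof of Theorem 2.

{\bf Proposition 1.2.} {\it A tame hypersurface $X\subset\PP^N$ is irreducible, reduced, factorial and terminal, and $\codim(\mathop{\rm Sing}X\subset X)\geqslant120$. For a valuation $v$ with centre $B$,}
\begin{equation}\label{A}
A(v)\geqslant\min\{118,\codim(B\subset X)\},\qquad
A(v)\geqslant\frac{N-1-m}{N-1}\,b_{N-1}(v).
\end{equation}

{\bf Proof.} A variety of dimension $s$ imposes at least $\binom{M+s}{s}$ conditions on $\cP_M$. For $s\geqslant m-1$ this number exceeds $\Phi$. So the zero set of $J_f$ has dimension at most $m-2$, that is, codimension at least 120 in $X$. Hence $X$ is irreducible, reduced and normal, and it is factorial by Grothendieck's theorem \cite{CL}.

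Apply Lemma 1.2 to $U=H^0(\overline{J_f}(M))$ with $k=d=m$. We get $v(J_f)\leqslant v(U)\leqslant b_m(v)$. By (W1),
$$
A(v)\geqslant a_1+\dots+a_{N-1-m}.
$$
The weights are non-increasing and $N-1-m\geqslant118$, so together with (W2) this gives (\ref{A}). In particular $A(v)\geqslant2$ for exceptional $v$. Q.E.D.

\section{Multiplier ideals and the equation of $X$}

In Subsection 2.1 we lift forms from linear sections. In Subsection 2.2 we define large systems and bound their order of vanishing. In Subsection 2.3 we express the equation of $X$ through forms of degree $M-1$ in a multiplier ideal.\vspace{0.2cm}

{\bf 2.1. Lifting from a hyperplane section.} Let $X=\{f=0\}\subset\PP^k$ be a normal hypersurface of degree $M$. A $\QQ$-ideal $\Theta=\sum c_i\mathfrak a_i$ on $X$ {\it has degree $\delta$} if the sheaves $\mathfrak a_i(d_i)$ are globally generated for some $d_i$ with $\sum c_id_i=\delta$. The multiplier ideal $\cJ(\Theta)\subset\cO_X$ is defined by the conditions
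\begin{equation}\label{J}
v(g)\geqslant\lfloor v(\Theta)\rfloor-A(v)+1
\end{equation}
for all valuations $v$. It suffices to impose them for the prime divisors of one log resolution.

We use the following standard facts \cite[Chapter 9]{Laz}. Nadel's theorem gives $H^1(\cJ(\Theta)(j))=0$ if $(j-\delta)H-K_X$ is ample. For a general hyperplane section $X'=X\cap\{x=0\}$, a log resolution restricts to a log resolution of $(X',\Theta|_{X'})$ with the same numbers in (\ref{J}). Moreover, $x$ is not a zero divisor on $\cO_X/\cJ(\Theta)$, and the sequence
\begin{equation}\label{seq}
0\to\cJ(\Theta)(-1)\to\cJ(\Theta)\to\cJ(\Theta|_{X'})\to0
\end{equation}
is exact. Set
$$
G(\Theta)=H^0(X,\cJ(\Theta)(M-1))\subset\cP_{M-1}.
$$
We say that $\Theta$ {\it decomposes} $X$ if $f\in\cP_1\cdot G(\Theta)$. This property passes to every $\Theta'$ with $v(\Theta')\leqslant v(\Theta)$ for all $v$.

{\bf Lemma 2.1.} {\it Let $k\geqslant3$ and let $\Theta$ have degree less than $k-1$. Then $G(\Theta)\to G(\Theta|_{X'})$ is surjective. If $\Theta|_{X'}$ decomposes $X'$, then $\Theta$ decomposes $X$.}

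{\bf Proof.} Since $(M-2)H-K_X=(k-1)H$, we have $H^1(\cJ(\Theta)(M-2))=0$. By (\ref{seq}) the restriction is surjective. Lifting a decomposition of the equation of $X'$, we obtain $f=\sum l_ig_i+xg$ with $l_i\in\cP_1$, $g_i\in G(\Theta)$ and $g\in\cP_{M-1}$. On $X$ the form $xg=-\sum l_ig_i$ is a section of $\cJ(\Theta)(M)$. Therefore $g\in G(\Theta)$. Q.E.D.\vspace{0.2cm}

{\bf 2.2. Large systems.} From now until the end of \S3, $X$, $r$ and $\Sigma$ are as in Theorem 4, and $N=M+r-1$. The symbol $\Lambda$ denotes a linear subspace of codimension 9 in $\PP^N$, general with respect to all data chosen before it. We use the reverse lexicographic order: among monomials of equal degree, the leading one has the least exponent of the last variable, then of the preceding one, and so on.

{\bf Definition 2.} A subspace $L\subset\cP_{M-1}$ is {\it large} if its restriction $L|_\Lambda$ has codimension less than $2\Phi$ in $H^0(\cO_\Lambda(M-1))$.

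{\bf Proposition 2.1.} {\it Let $L$ be large and let $v$ be a valuation.

{\rm (i)} If the centre of $v$ meets $\Lambda$, then $v(L)\leqslant a_{10}+\dots+a_{N-1}$.

{\rm (ii)} In all cases $v(L)\leqslant\frac{M+41}{119}A(v)$.}

{\bf Proof.} (i) Let $v'$ be the valuation given by a component of $E\cap\wX_\Lambda$. By (W3) its weights are $a_1,\dots,a_{N-10}$. Lemma 1.2 on $\Lambda$, with $k=d=m$, gives
$$
v(L)\leqslant v'(L|_\Lambda)\leqslant a_{N-9-m}+\dots+a_{N-10},
$$
and $N-9-m\geqslant10$.

(ii) Set $d=N+40$ and $U=L\cdot\cP_{d-M+1}\subset\cP_d$. Choose coordinates $x_0,\dots,x_N$ such that the last nine of them define $\Lambda$. Let $I$ be the ideal generated by the leading monomials of $L|_\Lambda$. Every monomial of degree $d$ in $I$ is the leading monomial of an element of $U$. We estimate the proportion of the remaining monomials.

Among the monomials of degree $M-1$ in $x_0,\dots,x_{N-9}$, the proportion outside $I$ is less than $2\Phi/\binom{2M-10}{M-1}<10^{-3}$. In higher degrees it is no greater, because deleting a random linear factor from a uniformly random monomial gives a uniformly random monomial.

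A monomial of degree $d$ in all the variables has degree at least $M-1$ in $x_0,\dots,x_{N-9}$, unless its degree in the last nine variables is at least 42. Encode it as a word of $d$ stars and $N$ bars, starting from the last variable. In the exceptional case the first 50 symbols contain at most 8 bars, while the expected number is $50N/(2N+40)>21$. By Hoeffding's inequality for sampling without replacement \cite[Theorems 1 and 4]{H}, this has probability at most $\exp(-2\cdot13^2/50)<2\cdot10^{-3}$.

Since $\frac{N(N-1)}{(2N+40)(2N+39)}>0.18$ for $N\geqslant130$, we obtain
$$
\codim(U\subset\cP_d)<0.003\binom{d+N}{d}<\frac1{32}\binom{d+N-2}{d}.
$$
Lemma 1.2 with $k=N-1$, together with (\ref{A}), now gives
$$
v(L)\leqslant v(U)\leqslant\frac{N+40}{N-1}\,b_{N-1}(v)\leqslant\frac{N+40}{N-1-m}\,A(v).
$$
As $M\leqslant N\leqslant M+1$, this proves (ii). Q.E.D.\vspace{0.2cm}

{\bf 2.3. Decomposing the equation.} Fix a rational number $c$ with $0<c<\frac54$, and set
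$$
D=\frac cn\,\Sigma,\qquad\theta=\frac{2M-21}{2M-2}.
$$
The $\QQ$-ideal $D$ has degree $cr<r+1$. By the assumption of Theorem 4, the zero set of $\cJ(D)$ has codimension greater than $r$ in $X$. For a non-zero $L\subset\cP_{M-1}$, the $\QQ$-ideal $D+\theta L$ has degree
\begin{equation}\label{deg}
cr+M-\tfrac{21}2<N-9 .
\end{equation}

{\bf Proposition 2.2.} {\it If $L$ is large, then $D+\theta L$ decomposes $X$.}

By (\ref{deg}), Lemma 2.1 applies to the first nine hyperplane sections. To go further, we shrink the ideal at each step so that its degree drops with the dimension.

Let $X_k=X\cap\PP^k$ be a general linear section; the restriction of $D$ to it is again written $D$. Fix $q\geqslant1$. We say that an ideal sheaf $\mathfrak a$ on $\PP^k$ {\it has type $p$} if, in general coordinates $x_0,\dots,x_k$, the space $H^0(\mathfrak a(pq))$ contains a form with leading monomial $(x_{k-p}\cdots x_{k-1})^q$. For $p<k$ such a form does not vanish on $X_k$, since the equation of $X_k$ has leading monomial $x_0^M$.

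{\bf Lemma 2.2.} {\it If $\mathfrak a$ has type $p$, where $0\leqslant p\leqslant k-r-2$, then $D+\frac1q\mathfrak a$ decomposes $X_k$.}

{\bf Proof.} We use induction on $p$. If $p=0$, then $\mathfrak a$ is the unit ideal. On a general section of dimension $r$ the multiplier ideal of $D$ is trivial, so $D$ decomposes that section. As $D$ has degree less than $r+1$, repeated use of Lemma 2.1 shows that it decomposes $X_k$.

Let $p>0$. Replace $\mathfrak a$ by the smaller ideal sheaf generated by $H^0(\mathfrak a(pq))$. It still has type $p$, and it does not depend on a choice of coordinates. Now $D+\frac1q\mathfrak a$ has degree less than $r+1+p\leqslant k-1$. By Lemma 2.1 and induction, it is enough to show that the restriction $\mathfrak a'$ of $\mathfrak a$ to a general hyperplane has type $p-1$.

General coordinates $x_0,\dots,x_{k-1}$ on that hyperplane extend to general coordinates on $\PP^k$, in which it is given by $x_k=0$. Let $g\in H^0(\mathfrak a(pq))$ have leading monomial $(x_{k-p}\cdots x_{k-1})^q$. By the definition of the order,
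$$
g|_{x_k=0}=x_{k-1}^q\,g',
$$
where $g'$ has leading monomial $(x_{k-p}\cdots x_{k-2})^q$. The general linear form $x_{k-1}$ is not a zero divisor modulo $\mathfrak a'$. Hence $g'\in H^0(\mathfrak a'((p-1)q))$. Q.E.D.

{\bf Proof of Proposition 2.2.} Let $\mathfrak b$ be the ideal sheaf generated by $L|_\Lambda$ on $\Lambda=\PP^k$, $k=N-9$. Then
$$
h(\mathfrak b,m)\leqslant h(\mathfrak b,M-1)<2\Phi=\frac1{32}\binom{2m-1}m .
$$
The set of leading monomials of $H^0(\mathfrak b(m))$ is the same for all general coordinates. Apply Lemma 1.1 to those of them that involve only $x_{k-m},\dots,x_{k-1}$. For the resulting $q$, the ideal $\mathfrak b^q$ has type $m$.

Since $m\leqslant k-r-2$, Lemma 2.2 shows that $D+\mathfrak b$ decomposes $X\cap\Lambda$. So does $D+\theta\mathfrak b$, as $\theta<1$. Finally, by (\ref{deg}) we can apply Lemma 2.1 nine times. Q.E.D.

\section{Proof of the main inequality}

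In Subsection 3.1 we use a decomposition of $f$ to put $X$ in a pencil of singular hypersurfaces. Tameness bounds their singularities. This produces new large systems (Subsection 3.2) and proves Theorem 4 (Subsection 3.3).\vspace{0.2cm}

{\bf 3.1. A pencil of singular hypersurfaces.} Let $\pi\colon\wX\to X$ be a resolution. Consider finitely many prime divisors $E_\alpha\subset\wX$, with valuations $v_\alpha$, and positive integers $t_\alpha$. We say that a form {\it satisfies the condition $\alpha$} if its pull back to $\wX_\Lambda$ vanishes to order at least $t_\alpha$ along $E_\alpha\cap\wX_\Lambda$.

{\bf Proposition 3.1.} {\it Let $G\subset\cP_{M-1}$ be a subspace such that $f\in\cP_1\cdot G$ and
$$
v_\alpha(G)\geqslant t_\alpha+a_9(v_\alpha)\quad\mbox{for all }\alpha .
$$
Then the forms satisfying all the conditions $\alpha$ make up a subspace of codimension less than $\Phi$ in $\cP_M$.}

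{\bf Proof.} We work in a general affine chart of $\PP^N$ and regard forms as polynomials. Fix $\alpha$ and omit it from the notation. For $g\in G$ write $dg=\sum c_i\omega_i$ in the basis (\ref{smith}) of $\pi^*\Omega_{\PP^N}$. The image of $dg$ in $\Omega_{\wX}(\log E)$ is divisible by $\tau^{v(g)}$. Hence $v(c_i)\geqslant v(g)-a_i\geqslant t$ for $i\geqslant9$.

Thus, modulo $\tau^t$, the differentials of elements of $G$ generate a submodule of $\langle\omega_0,\dots,\omega_8\rangle$. Over a discrete valuation ring such a submodule needs at most nine generators. By Nakayama's lemma it is generated by $dg_1,\dots,dg_9$ for general $g_1,\dots,g_9\in G$. We choose the same $g_j$ for all $\alpha$. Since $f\in\cP_1\cdot G$ and $v(G)\geqslant t$, the differential $df$ lies in this submodule:
$$
df\equiv\sum_{j=1}^9u_j\,dg_j\pmod{\tau^t\,\pi^*\Omega_{\PP^N}},\qquad u_j\in\cO_{\wX,E}.
$$
Choose an open set $W_\alpha\subset\wX$ meeting $E$, on which $E$ is smooth with equation $\tau$, the $u_j$ are regular, and this congruence holds.

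Now let $\Lambda=\{l_1=\dots=l_9=0\}$, and consider the forms of degree $M$
$$
f_\varepsilon=l_1g_1+\dots+l_9g_9+\varepsilon f,\qquad\varepsilon\in{\mathbb C}.
$$
On $W_\alpha$ we have
\begin{equation}\label{feps}
f_\varepsilon\equiv0,\qquad df_\varepsilon\equiv\sum_{j=1}^9(l_j+\varepsilon u_j)\,dg_j\pmod{\tau^t}.
\end{equation}

By Bertini's theorem, a general point $y$ of any component of $E\cap\wX_\Lambda$ lies in $W_\alpha$, and $\tau,l_1,\dots,l_9$ are part of a system of local coordinates at $y$. By the implicit function theorem there are analytic arcs $\gamma_{y,\varepsilon}(s)$ in $W_\alpha$, depending holomorphically on small $\varepsilon$, such that $\gamma_{y,0}(0)=y$ and along $\gamma_{y,\varepsilon}$
$$
\tau=s,\qquad l_1+\varepsilon u_1=\dots=l_9+\varepsilon u_9=0 .
$$
For $0\leqslant i<t$ and $\varphi\in\cP_M$, let $\psi_{y,i,\varepsilon}(\varphi)$ be the coefficient of $s^i$ in $\varphi(\pi(\gamma_{y,\varepsilon}(s)))$. By (\ref{feps}), the ideal $J_{f_\varepsilon}$ has order at least $t$ along $\pi\circ\gamma_{y,\varepsilon}$. The same is then true of its integral closure. So the functionals $\psi_{y,i,\varepsilon}$ vanish on $H^0(\overline{J_{f_\varepsilon}}(M))$.

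The arcs $\gamma_{y,0}$ lie in $\wX_\Lambda$ and are transversal to $E$. Hence the functionals $\psi_{y,i,0}$, taken for all $\alpha$, $y$ and $i$, cut out exactly the subspace in the statement. Let $e$ be its codimension, and choose $e$ linearly independent functionals among them. They stay independent for small $\varepsilon$, so $h(\overline{J_{f_\varepsilon}},M)\geqslant e$.

If $e\geqslant\Phi$, then $f_\varepsilon\in\cZ_N$ for all small $\varepsilon$, and therefore for all $\varepsilon$. Since $\cZ_N$ is a closed cone, it contains $f=\lim_{\varepsilon\to\infty}f_\varepsilon/\varepsilon$. This contradicts tameness. Q.E.D.\vspace{0.2cm}

{\bf 3.2. New large systems.}

{\bf Proposition 3.2.} {\it If $L$ is large, then so is $L'=G(\frac9{10}D+\theta L)$.}

{\bf Proof.} Set $\Theta=\frac9{10}D+\theta L$, and let $\wX$ be a log resolution of $\Sigma$ and $L$. Let $E_\alpha$ run through the prime divisors on $\wX$ whose centre has dimension at least 9 and for which
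$$
t_\alpha=\lfloor v_\alpha(\Theta)\rfloor-A(v_\alpha)+1
$$
is positive. The conditions $\alpha$ define the multiplier ideal of $\Theta|_{X\cap\Lambda}$. We divide them into two groups.

{\it The first group: $v_\alpha(D)\geqslant10a_9(v_\alpha)$.} By Proposition 2.2, the space $G=G(D+\theta L)$ satisfies $f\in\cP_1\cdot G$. By (\ref{J}) we have $v_\alpha(G)\geqslant t_\alpha+a_9(v_\alpha)$. So by Proposition 3.1 this group imposes fewer than $\Phi$ independent linear conditions on $\cP_M$.

{\it The second group: $v_\alpha(D)<10a_9(v_\alpha)$.} Here $\frac9{10}v_\alpha(D)<a_1+\dots+a_9$. By Proposition 2.1 (i) and (W1),
$$
v_\alpha(\Theta)<a_1+\dots+a_{N-1}=A(v_\alpha)+v_\alpha(J_f).
$$
Hence $t_\alpha\leqslant v_\alpha(J_f)$, and every form in $H^0(\overline{J_f}(M))$ satisfies the condition $\alpha$. By tameness, this group also imposes fewer than $\Phi$ conditions.

Thus the subscheme of $\Lambda$ defined by $\cJ(\Theta|_{X\cap\Lambda})$ imposes fewer than $2\Phi$ conditions on forms of degree $M$. The same follows for degree $M-1$. By (\ref{deg}) and Lemma 2.1, $L'|_\Lambda=G(\Theta|_{X\cap\Lambda})$. Therefore $L'$ is large. Q.E.D.\vspace{0.2cm}

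{\bf 3.3. Proof of Theorem 4.} Fix a valuation $v$. The space $\cP_{M-1}$ is large, and by Proposition 2.1 (ii) the integers $v(L)$ for large $L$ are bounded. Choose a large $L$ with maximal $v(L)$. By Proposition 3.2 and (\ref{J}),
$$
v(L)\geqslant v(L')>\tfrac9{10}v(D)+\theta v(L)-A(v).
$$
Using Proposition 2.1 (ii) again, and $M\geqslant130$, we get
$$
\frac{9c}{10n}\,v(\Sigma)<A(v)+\frac{19}{2(M-1)}\cdot\frac{M+41}{119}\,A(v)<1.11\,A(v).
$$
Letting $c$ tend to $\frac54$ gives $v(\Sigma)\leqslant\frac89\cdot1.11\,nA(v)<0.99\,nA(v)$. Q.E.D.

\section{Exclusion of maximal singularities}

In Subsection 4.1 we prove Theorem 5, and show that a mobile system on $V$ with a maximal singularity has a maximal subvariety of codimension 2. That subvariety is a linear section (Subsection 4.2). Theorem 3 follows in Subsection 4.3, and the corollaries in Subsection 4.4.\vspace{0.2cm}

{\bf 4.1. Canonical pairs.} We use the following known facts.

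(F1) On a smooth hypersurface $X$, an effective cycle of codimension $k<\frac12\dim X$ and class $eH^k$ has multiplicity at most $e$ outside a set of dimension less than $k$. See \cite[Proposition 5]{P02} and \cite[Section 4]{dFEM}.

(F2) Let $B\not\subset\mathop{\rm Sing}X$ be the centre of a non-canonical singularity of $(X,\frac1n\Sigma)$. Then $\mult_B\Sigma>n$. If $\Sigma$ is mobile and $\codim B\geqslant3$, then the intersection $Z$ of two general members satisfies $\mult_BZ>4n^2$. See \cite[Chapter 2]{P13}.

(F3) An ideal of finite colength on a smooth surface germ, of order $e_1>0$ and Samuel multiplicity $e_2$, has log canonical threshold at least $1/e_1+e_1/e_2$. See \cite[Theorem 1.5]{DP}.

By Proposition 1.2, a general 110-dimensional linear section of a tame hypersurface $X$ is smooth. Applying (F1) to it, we see that an effective cycle $Z\sim eH^k$ on $X$, $k\in\{1,2\}$, satisfies
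\begin{equation}\label{mult}
\mult_BZ\leqslant e\qquad\mbox{if }\codim(B\subset X)\leqslant99 .
\end{equation}
If the centre of $v$ has codimension at least 100, then $A(v)\geqslant100$ by (\ref{A}). In that case the conclusion of Theorem 4 implies
\begin{equation}\label{can}
v(\Sigma)\leqslant n(A(v)-1).
\end{equation}

{\bf Proof of Theorem 5.} The hypersurface $F$ is factorial with $\mathop{\rm Pic}F={\mathbb Z}H$, so by linearity we may assume that $\Delta$ is prime.

If $n=1$, then $F$ and $\Delta$ are terminal by Proposition 1.2. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(F,\Delta)$ is purely log terminal. As $K_F+\Delta$ is Cartier, the pair is canonical.

If $n\geqslant2$, then $(F,\frac5{4n}\Delta)$ is log canonical in codimension 1, so Theorem 4 applies. Non-canonical centres of codimension at least 100 are excluded by (\ref{can}). The others are excluded by (\ref{mult}) and (F2). Q.E.D.

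{\bf Proposition 4.1.} {\it Let $V\in\cU$ and let $\Sigma\subset|2nH|$ be mobile. If $\mult_B\Sigma\leqslant n$ for all subvarieties $B\subset V$ of codimension 2, then $(V,\frac1n\Sigma)$ is canonical.}

{\bf Proof.} Let $Z\sim4n^2H^2$ be the intersection of two general members. By (F2) and (\ref{mult}), there are no non-canonical centres of codimension at most 99.

Let $B$ be a base component of codimension 2. On a general surface germ transversal to $B$, the two members generate an ideal with $e_1\leqslant n$ and $e_2=\mult_BZ\leqslant4n^2$. By (F3) its threshold is at least
$$
\frac1{e_1}+\frac{e_1}{4n^2}\geqslant\frac5{4n}.
$$
So $(V,\frac5{4n}\Sigma)$ is log canonical in codimension 2. Theorem 4 and (\ref{can}) exclude the remaining centres. Q.E.D.\vspace{0.2cm}

{\bf 4.2. Maximal subvarieties of codimension 2.}

{\bf Proposition 4.2.} {\it Let $V\in\cU$, let $\Sigma\subset|2nH|$ be mobile, and let $B\subset V$ be an irreducible subvariety of codimension 2 with $\nu=\mult_B\Sigma>n$. Then $B=V\cap P$ for a subspace $P\subset\PP$ of codimension 2.}

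{\bf Proof.} All the sections $V\cap P$ are irreducible and reduced. So it is enough to show that the span of $B$ has codimension at least 2. This can be checked on a general linear section. Thus we may assume that $V\subset\PP^7$ is smooth and $B$ is irreducible of dimension 4. We will show that the secant variety satisfies
\begin{equation}\label{sec}
\Sec(B)\cap V\subset\Delta\qquad\mbox{for every }\Delta\in\Sigma .
\end{equation}
As $\Sigma$ is mobile, this gives $\dim\Sec(B)\leqslant\dim B+1$. It is classical that $\Sec(B)$ is then a linear space (see \cite[Proposition 4.2]{P17}), which proves the claim.

Let $T$ be the normalization of the closure of the set of triples $(p,q,\ell)$, where $p\neq q$ are points of $B$ and $\ell$ is the line through them. Let ${\cal L}\to T$ be the universal line, and $e\colon{\cal L}\to\PP^7$ the natural map, with image $\Sec(B)$. The points $p$ and $q$ give two distinct sections $C_+,C_-\subset{\cal L}$.

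Compose a local equation of $\Delta$ with a local analytic retraction of $\PP^7$ onto $V$. The resulting function has multiplicity at least $\nu$ along $B$. Its pull back to the normal variety ${\cal L}$ is therefore divisible by the equation of $\nu(C_++C_-)$. So every irreducible complete curve $R$ mapping to ${\cal L}$, with $e(R)\subset V$ and $e(R)\not\subset\Delta$, satisfies
\begin{equation}\label{R}
2n(H\cdot R)\geqslant\nu((C_++C_-)\cdot R).
\end{equation}
Let $t\in T$, with line $\ell$. If $\ell\subset V$, then (\ref{R}) and $\nu>n$ force $\ell\subset\Delta$.

Otherwise take $x\in\ell\setminus V$, and suppose that some $z\in\ell\cap V$ is not in $\Delta$. Since $\dim{\cal L}=9$, there is an irreducible complete curve in $e^{-1}(x)$ through $(t,x)$. Pulling ${\cal L}$ back to its normalization, we get a ruled surface with a section $C_0$ contracted to $x$. The classes $C_+$, $C_-$ and $H$ have degree 1 on the rulings and degree 0 on $C_0$. Hence they are numerically equal.

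Let $R$ be a component of the preimage of $V$ on this surface that passes through a point over $(t,z)$. By (\ref{R}) we have $(H\cdot R)=0$, so $e(R)=z$. The curve $R$ is disjoint from $C_0$, so it is not a ruling. Thus every line of the family passes through $x$ and $z$, and equals $\ell$. But $\ell\cap B$ is finite, so only finitely many points of $T$ correspond to $\ell$. This contradiction proves (\ref{sec}). Q.E.D.\vspace{0.2cm}

{\bf 4.3. Proof of Theorem 3.} Pull back a very ample linear system from $S$ to $Y$, and let $\Sigma$ be its strict transform on $V$. Doubling the system if necessary, we may assume that $\Sigma\subset|2nH|$. We use the Noether--Fano inequality in the following form.

(NF) Let $W$ be a normal Gorenstein projective model of $V$ on which the strict transform $\Sigma_W$ is Cartier. If $\mu>0$ and $K_W+\frac1\mu\Sigma_W$ is $\QQ$-linearly equivalent to an effective divisor, then $(W,\frac1\mu\Sigma_W)$ is not canonical.

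Indeed, otherwise the corresponding class would be effective on a resolution of $W$ that maps to $Y$. Its restriction to a general fibre over $S$ is the canonical class of a smooth uniruled variety, and no multiple of that class is effective.

By (NF) and Propositions 4.1 and 4.2, we have $\nu=\mult_{V\cap P}\Sigma>n$ for some $P$. Let $V^+\subset V\times\PP^1$ be the blow up of $V\cap P$. It is flat over $\PP^1$, and its fibres $F$ are the hyperplane sections containing $V\cap P$. So $V^+$ is normal and Gorenstein. The exceptional divisor has class $H-F$, and $K_{V^+}=-H-F$. Hence the strict transform of $\Sigma$ is
$$
\Sigma^+\subset|-\mu K_{V^+}+lF|,\qquad\mu=2n-\nu,\quad l=2(\nu-n)>0 .
$$
Restriction to a fibre shows that $\mu\geqslant0$.

Suppose that $\mu>0$. For any fibre $F$ and a general $\Delta\in\Sigma^+$, the pair $(F,\frac1\mu\Delta|_F)$ is canonical by Theorem 5. Taking $F$ general, we see that no non-canonical centre of $(V^+,\frac1\mu\Sigma^+)$ dominates $\PP^1$. For any $F$, inversion of adjunction shows that $(V^+,F+\frac1\mu\Delta)$ is log canonical near $F$. So a valuation with centre in $F$ satisfies
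$$
\tfrac1\mu v(\Sigma^+)\leqslant A(v)-v(F)\leqslant A(v)-1,
$$
where the log discrepancy is taken on $V^+$. Thus $(V^+,\frac1\mu\Sigma^+)$ is canonical, contrary to (NF).

Therefore $\mu=0$ and $\Sigma^+\subset|lF|$. This means that $\lambda\circ\chi=\beta\circ\pi_P$ for a surjective morphism $\beta\colon\PP^1\to S$. The general fibre of $\lambda$ is irreducible and $S$ is normal, so $\beta$ is an isomorphism. Theorems 3 and 1 are proved.\vspace{0.2cm}

{\bf 4.4. Proof of the corollaries.} The first two claims of Corollary 2 follow from (iii), since both a rational variety of dimension $M$ and a conic bundle have a uniruled fibration over a base of dimension $M-1$. By (iii), a birational automorphism of $V$ pulls a general pencil of hyperplane sections back to a pencil of hyperplane sections. So it is given by linear forms, and is biregular.

We turn to Corollary 1. For $M\geqslant130$ we have
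$$
\Phi-2M\geqslant2^{-8}\binom{2m}m,\qquad\dim\cF<2\binom{2M}M\leqslant2^{241}\binom{2m}m,
$$
which gives the lower bound. For $16\leqslant M\leqslant129$, the number $2^{-249}\dim\cF<2^{2M-248}$ is smaller than the estimate $\frac12(M-11)(M-10)-10$ of \cite{P17}.

For the upper bound, consider the hypersurfaces containing a fixed linear subspace $\Pi\subset\PP$ of codimension 3. They form a linear subspace of $\cF$ of codimension
$$
\binom{2M-2}{M}=\frac{M^2-1}{2(4M^2-1)}\binom{2M+1}{M}<\frac18\binom{2M+1}{M},
$$
that is, at most $\frac18\dim\cF$. Projection from $\Pi$ fibres a general such hypersurface over $\PP^2$. The general fibre is a smooth hypersurface of degree $M-1$ in $\PP^{M-1}$, which is Fano and hence rationally connected. So an open set satisfying (iii) is disjoint from this linear subspace. Q.E.D.

\end{document}
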